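\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[An energy proof of stability of small shock profiles]{An energy proof of stability of small viscous shock profiles for symmetric hyperbolic--parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mascia and Zumbrun that small Lax shock profiles of dissipative symmetric hyperbolic--parabolic systems are nonlinearly orbitally stable, with decay $(1+t)^{-\frac12(1-1/p)}$ in $L^p$, $2\le p\le\infty$, and with bounded shift. All linear decay is deduced from one energy inequality for the integrated equations, applied to the flux of the perturbation. No Green's function, Evans function or spectral stability theorem is used. The initial perturbation need only be small in $L^1\cap H^2$.
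\end{abstract}

\maketitle

\section{Introduction}

Let $\tilde U=(\tilde u,\tilde v)\in\R^{n-r}\times\R^r$ solve the system of viscous conservation laws
\begin{equation}\label{system}
G(\tilde U)_t+F(\tilde U)_x=(B(\tilde U)\tilde U_x)_x .
\end{equation}
Near a base state $U_*$ we impose the structural conditions of Kawashima [Kaw], which are modeled on gas dynamics and magnetohydrodynamics:
\begin{itemize}
\item[(A1)] $dG$, $dF$ and $B$ are symmetric, $dG>0$, and $B\ge0$.
\item[(A2)] If $dF\,\xi=a\,dG\,\xi$ with $\xi\ne0$, then $B\xi\neq0$.
\item[(A3)] $B=\operatorname{diag}(0,b)$, where $b$ is a positive definite $r\times r$ matrix.
\end{itemize}
Write $a_1\le\dots\le a_n$ for the eigenvalues of $dF\,dG^{-1}$, fix a family $k$, and assume also:
\begin{itemize}
\item[(H0)] $F,G,B\in C^3$.
\item[(H1)] $a_k$ is simple.
\item[(H2)] $da_k\,\xi\ne0$ whenever $dF\,\xi=a_k\,dG\,\xi$ and $\xi\neq0$.
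\item[(H3)] $a_k$ is not an eigenvalue of $dF_{11}dG_{11}^{-1}$.
\end{itemize}

A \emph{Lax $k$-profile} is a traveling wave $\bar U(x-st)$, with limits $U_\pm$ at $\pm\infty$, such that
\begin{equation}\label{profile}
B(\bar U)\bar U'=F(\bar U)-F(U_-)-s\big(G(\bar U)-G(U_-)\big),\qquad a_k(U_-)>s>a_k(U_+).
\end{equation}
We measure its size by
\[
\eps:=\sup_x|\bar U(x)-U_*|+|s-a_k(U_*)|.
\]
Small profiles were constructed by Majda and Pego [MP] for strictly parabolic systems and by Freist\"uhler [Fre] in the present setting; see [MZ.1, Proposition 1.1]. We shall use nothing about them beyond \eqref{profile}.

Stability under zero-mass perturbations goes back to Matsumura and Nishihara [MN] and Goodman [Go.1], who estimated the antiderivative of the perturbation. General integrable perturbations of \eqref{system} were treated by Mascia and Zumbrun [MZ.1]. Their proof combines the spectral stability theorem of Humpherys and Zumbrun [HuZ], the pointwise Green's function bounds of [MZ.2], obtained by the method of [ZH], and a nonlinear iteration. Later work simplified the high-frequency analysis [Z.1] and extended the iteration [MZ.3, YZ], but still rests on Evans function and resolvent analysis at low frequencies. The approach of Liu and Zeng [LZe] also requires the construction of a Green's function.

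Recent energy methods give different conclusions. Kwon, Meng and Vasseur [KMV] prove convergence without a rate for extreme shocks of strictly parabolic systems. Chen and Wang [CW] obtain the rate $t^{-1/4}$ in $L^\infty$ for $H^2$ perturbations of weak Navier--Stokes--Fourier shocks.

Our aim is to prove the full theorem of [MZ.1] by energy estimates.

\begin{theorem}\label{main}
Assume (A1)--(A3) and (H0)--(H3). For each Lax $k$-profile with $\eps$ sufficiently small there are $C,\zeta_*>0$ with the following property. If
\[
\zeta_0:=\|\tilde U_0-\bar U\|_{L^1\cap H^2}\le\zeta_*,
\]
then the solution of \eqref{system} with data $\tilde U_0$ is global, and there is $\delta\in C^1[0,\infty)$ such that, for $t\ge0$ and $2\le p\le\infty$,
\begin{align}
\|\tilde U(\cdot,t)-\bar U(\cdot-st-\delta(t))\|_{L^p}&\le C\zeta_0(1+t)^{-\frac12(1-1/p)},\label{main1}\\
\|\partial_x\big(\tilde U(\cdot,t)-\bar U(\cdot-st-\delta(t))\big)\|_{L^p}&\le C\zeta_0(1+t)^{-1/2},\label{main2}\\
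|\dot\delta(t)|&\le C\zeta_0(1+t)^{-1/2},\label{main3}\\
|\delta(t)|&\le C\zeta_0.\label{main4}
\end{align}
\end{theorem}

This contains the main theorem of [MZ.1]. There the data are small in $L^1\cap H^3$, the eigenvalues in (H3) are also required to have constant multiplicity, and \eqref{main2} is asserted for the component $\tilde v$ with the rate of \eqref{main1}.

The idea is as follows. If $\cF$ denotes the linearized flux, the linearized equation is $g_t=\partial_x\cF g$ and the integrated equation is $W_t=\cF\partial_xW$. The latter has a decreasing energy whose dissipation controls $\|W_t\|_{L^2}^2$. Since $W_t$ solves the same equation, its energy is both integrable and decreasing in time, and so decays like $t^{-1}$. Now the flux $\cF g$ of \emph{any} perturbation, whatever its mass, solves the integrated equation, and it determines $g$ up to a multiple of the translation mode. A Sobolev inequality and a splitting of the data then give all the rates. The bound on $\delta$ is not needed for this, and is read off afterwards from the conservation law.

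\begin{remark}[Sources of the ingredients]
Proposition \ref{energy} is a time-dependent form of the Goodman--Kawashima estimate of [HuZ], with one matrix weight in place of a diagonalization. The use of the flux to pass to the integrated equations is, to our knowledge, due to Goodman [Go.2]. Decay of a time derivative through monotonicity of its energy is a classical device. It was recently applied to three-dimensional shocks, in $\dot H^{-1}$, by Huang and Xu [HX]. Time derivatives and an interpolation inequality relative to stationary profiles also appear in [CW]. These two papers are the closest in method to Section \ref{sec:linear}.

The frequency splitting is of the kind used by Schonbek [Sch]. The shifted perturbation and the Duhamel scheme follow [MZ.1], the damping estimate is of the type introduced in [MZ.3], and localized phase conditions are discussed in [Z.2]. The test function of Section \ref{sec:location} is a crude substitute for the kernel $e(y,t)$ of [MZ.1]. Our contribution is the deduction of the $L^1\to L^p$ rates and of the bound on $\delta$ from energy inequalities, in place of the Green's function.
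\end{remark}

\begin{remark}
Apart from textbook analysis, we quote only the Lumer--Phillips theorem and short-time existence for \eqref{system}. Both are stated where they are used. The argument is limited to small amplitudes and does not give the pointwise information of [MZ.2, LZe].
\end{remark}

\noindent\textbf{Plan of the paper.} Section \ref{sec:profile} collects facts about the profile. Section \ref{sec:integrated} proves the energy inequality for the integrated equations, and Section \ref{sec:linear} converts it into decay. Theorem \ref{main} is proved in Section \ref{sec:nonlinear}.

\section{Profile bounds}\label{sec:profile}

Passing to the coordinate $x-st$ and replacing $F$ by $F-sG$, we take $s=0$, so that $|a_k(U_*)|\le\eps$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$, and
\[
\|z\|_X:=\|z\|_{L^\infty}+\|z_x\|\le C\|z\|_{H^1}.
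\]
Superscripts $I$, $II$ denote the two blocks of a vector. Put
\[
\bar G=G(\bar U),\quad A^0=dG(\bar U),\quad A=dF(\bar U),\quad B=B(\bar U),\quad EU=(dB(\bar U)U)\bar U',\quad m=|\bar U'|.
\]
A subscript $\pm$ denotes a limit at $\pm\infty$. By (H1) and \eqref{profile}, $A_\pm$ are invertible for small $\eps$. The matrices
\[
A^0_*=dG(U_*),\qquad A_*=(dF-a_k\,dG)(U_*),\qquad B_*=B(U_*)
\]
do not depend on the profile, and differ from $A^0,A,B$ by $O(\eps)$. By (H3), $A_{*11}$ is invertible. By (H1), $\ker A_*=\R r_*$, and we normalize $r_*\cdot A^0_*r_*=1$. Differentiating the eigenvalue relation and using (H2), we may choose the sign of $r_*$ so that
\begin{equation}\label{gnl}
\kappa:=da_k(U_*)r_*=r_*\cdot(d^2F-a_k\,d^2G)(U_*)(r_*,r_*)>0 .
\end{equation}

Throughout, $\eps$ is sufficiently small. Constants in $O(\eps)$ terms, in Lemma \ref{prof}(i)--(ii), in Section \ref{sec:integrated} and in Section \ref{sec:damping} are independent of the profile. All others may depend on it.

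The \emph{linearized flux} of a function $g=A^0U$, $U=(u,v)$, is
\begin{equation}\label{flux}
\cF g:=BU_x-AU+EU .
\end{equation}
The first block rows of $B$ and $E$ vanish. Hence the equation $\cF g=z$ reduces to
\begin{equation}\label{reduced}
u=-A_{11}^{-1}(A_{12}v+z^I),\qquad v'=M(x)v+O(|z|),
\end{equation}
where
\[
M=b^{-1}S+O(m),\qquad S:=A_{22}-A_{21}A_{11}^{-1}A_{12}.
\]
Since $S$ is symmetric and $b>0$, the matrices $M_*:=b_*^{-1}S_*$ and $M_\pm=b_\pm^{-1}S_\pm$ are diagonalizable over $\R$. Moreover $\ker M_*=\R r_*^{II}$, and $M_\pm$ are invertible.

\begin{lemma}\label{prof}
The profile is of class $C^3$, $\cF\bar G'=0$, and:
\begin{itemize}
\item[(i)] $\|m\|_{L^1\cap L^\infty}\le C\eps$ and $|\bar U''|+|\bar U'''|\le Cm$;
\item[(ii)] $\bar U'=\mu\,(r_*+O(\eps))$ with a scalar function $\mu<0$, and $r_*\cdot A'r_*\le-cm$;
\item[(iii)] every bounded solution of $v'=Mv$ is a multiple of $\bar v'$;
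\item[(iv)] $|\bar U-U_\pm|+m\le Ce^{-\eta|x|}$ for $\pm x\ge0$ and some $\eta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The first block of \eqref{profile} gives $\bar u$ as a $C^3$ function of $\bar v$. The second block is then an autonomous $C^3$ equation for $\bar v$, whose right side is $O(\eps)$ along the profile. Its rest points $v_\pm$ have the hyperbolic linearizations $M_\pm$. This gives the regularity, (iv), and the pointwise bounds in (i). Differentiating \eqref{profile} gives $\cF\bar G'=0$, so $\bar v'$ solves $v'=Mv$, with $M=M_*+O(\eps)$.

Let $v$ be any bounded solution. Write $v=\mu r_*^{II}+v^\perp$ with $v^\perp$ in the range of $M_*$. Then $|\mu'|\le C\eps|v|$. Also, $v^\perp$ is the convolution of a function of size $O(\eps|v|)$ with a kernel of size $O(e^{-2\gamma|x|})$, where $\gamma>0$ depends only on $M_*$. Fix $x$ and let $\nu=\sup_ye^{-\gamma|x-y|}|v(y)|$. The two facts give
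\[
|\mu(y)-\mu(x)|+|v^\perp(y)|\le C\eps\,\nu\, e^{\gamma|x-y|}\qquad\text{for all }y.
\]
Thus $\nu\le C|\mu(x)|+C\eps\nu$, and so
\[
\nu\le C|\mu(x)|,\qquad |v^\perp(x)|\le C\eps|\mu(x)|.
\]
In particular $v\equiv0$ if $\mu$ has a zero, which proves (iii).

Taking $v=\bar v'$ and using \eqref{reduced}, we get $\bar U'=\mu(r_*+O(\eps))$ with $\mu$ of one sign. By \eqref{gnl}, both $a_k(\bar U)'$ and $r_*\cdot A'r_*$ have the form $\mu(\kappa+O(\eps))$. The Lax inequality forces $\mu<0$, and (ii) follows. Finally $\int m\le C|\int\mu|\le C|v_+-v_-|\le C\eps$.
\end{proof}

Since $\mu$ has one sign, (ii) implies
\begin{equation}\label{jump}
\bar G(x)-\bar G(y)=\Big(\int_y^x\mu\Big)\big(A^0_*r_*+O(\eps)\big).
\end{equation}
Fix $\ell\in C_c^\infty(\R;\R^n)$ with $\la\ell,\bar G'\ra=1$. We remove the translation mode by the projection
\[
\Pi g:=g-\la\ell,g\ra\bar G'.
\]

\begin{lemma}\label{static}
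For $g,z\in H^1$ and $R\ge1$,
\begin{align}
\|\Pi g\|&\le C\|\cF g\|,\label{coercive}\\
\|z\|_X&\le C\big(R^{-1/2}\|z\|+R^{1/2}\|\Pi z_x\|\big).\label{sobolev}
\end{align}
\end{lemma}

\begin{proof}
By the Fourier transform, $\partial_x-M_\pm:H^1\to L^2$ are isomorphisms. Cutting off near $\pm\infty$, we obtain
\[
\|v\|_{H^1}\le C\big(\|v'-Mv\|+\|v\|_{L^2(I)}\big)
\]
for some bounded interval $I$. As $H^1\to L^2(I)$ is compact, $\partial_x-M$ has closed range, and its kernel is $\R\bar v'$ by Lemma \ref{prof}(iii). So $\|v-\alpha\bar v'\|\le C\|v'-Mv\|$ for some $\alpha\in\R$. By \eqref{reduced}, $\|g-\alpha\bar G'\|\le C\|\cF g\|$. Applying $\Pi$ gives \eqref{coercive}.

For \eqref{sobolev}, write $z_x=\alpha\bar G'+\Pi z_x$, and let $\beta=R^{-1/2}\|z\|+R^{1/2}\|\Pi z_x\|$. For $x\in[R,2R]$, integrate over $[-x,x]$. By \eqref{jump}, $|\bar G(x)-\bar G(-x)|$ is bounded below for $x\ge1$, so
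\[
c|\alpha|\le|z(x)|+|z(-x)|+2R^{1/2}\|\Pi z_x\|.
\]
Averaging in $x$ gives $|\alpha|\le C\beta$. Hence $\|z_x\|\le C\beta$, and $|z(x)|\le|z(y)|+C\beta$ whenever $|x-y|\le R$. Averaging in $y$ finishes the proof.
\end{proof}

\section{The integrated equations}\label{sec:integrated}

Let $\cD=\{A^0U:u\in H^1,\ v\in H^2\}$, so that $\cF:\cD\to H^1$ is bounded. The linearized operator and the integrated operator are
\begin{align*}
L&=\partial_x\cF\quad\text{on }L^2,&\operatorname{dom}L&=\cD,\\
\cL&=\cF\partial_x\quad\text{on }H^1,&\operatorname{dom}\cL&=\{W\in H^1:W_x\in\cD\}.
\end{align*}
We first recall the compensating matrix of Shizuta and Kawashima [SK], with its explicit construction (compare [Hu]).

\begin{lemma}\label{skew}
There are a constant skew-symmetric matrix $K$ and $\theta>0$ such that
\[
\xi\cdot\big(K(A^0_*)^{-1}A_*+B_*\big)\xi\ge\theta|\xi|^2\qquad(\xi\in\R^n).
\]
\end{lemma}

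\begin{proof}
After a congruence, $A^0_*=I$. Write $A_*=\sum\alpha_jP_j$ with distinct $\alpha_j$ and orthogonal projections $P_j$, and set
\[
K=2\sum_{i\ne j}(\alpha_i-\alpha_j)^{-1}P_iB_*P_j.
\]
The symmetric part of $KA_*+B_*$ is $\sum P_jB_*P_j$, which is positive definite by (A2).
\end{proof}

\begin{proposition}\label{energy}
There is a quadratic form $\cE$ on $H^1$, equivalent to $\|\cdot\|_{H^1}^2$, whose derivative at any $W\in\operatorname{dom}\cL$ in the direction $W_t=\cL W$ satisfies
\begin{equation}\label{dissipation}
\frac d{dt}\cE(W)\le-c\big(\|W_x\|^2+\|\cL W\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $V=(A^0)^{-1}W$ and $U=(u,v)=(A^0)^{-1}W_x$. Then $U=V_x+\Gamma V$ with $\Gamma=(A^0)^{-1}(A^0)'=O(m)$, and
\[
A^0V_t=BU_x-AU+EU,\qquad A^0U_t=(BU_x-AU+EU)_x .
\]
With $\omega(x)=-\Lambda\int_{-\infty}^xm$, define
\begin{align*}
\cE(W)&=\la V,(A^0+\omega A)V\ra+\la KV,V_x\ra+\Lambda_1\la U,A^0U\ra,\\
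D&=\int m|V|^2+\|U\|^2+\|v_x\|^2.
\end{align*}
The large constants $\Lambda,\Lambda_1$ will be fixed independently of $\eps$, so $\omega=O(\eps)$. We write $\simeq$ for equality up to $O(\sqrt\eps\,D)$, with a constant that may depend on $\Lambda$. Since $m\le C\eps$, we have $\|V_x-U\|^2\le C\eps D$ and $\int m|V||U|\simeq0$.

\emph{Weighted estimate.} With the symmetric matrix $\Theta=A(A^0)^{-1}A$,
\[
\frac12\frac d{dt}\la V,(A^0+\omega A)V\ra
=\big\la V,(I+\omega A(A^0)^{-1})(BU_x+EU)\big\ra-\big\la V,(A+\omega\Theta)(V_x+\Gamma V)\big\ra .
\]
Integrate by parts. The first term is $\simeq-\la U,B_*U\ra$, and the second is
\[
\simeq\int\Big(\frac12V\cdot A'V-AV\cdot\Gamma V-\frac\Lambda2\,m\,V\cdot\Theta V\Big).
\]
The component of $V$ orthogonal to $r_*$ is bounded by $C|A_*V|\le C|AV|+C\eps|V|$. By Lemma \ref{prof}(ii), the integrand is therefore at most
\[
m\big(-c|V|^2+C|V||AV|-c\Lambda|AV|^2\big).
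\]
Fixing $\Lambda$ large, we conclude that
\begin{equation}\label{e1}
\frac12\frac d{dt}\la V,(A^0+\omega A)V\ra\le-c\int m|V|^2-\la U,B_*U\ra+C\sqrt\eps\,D.
\end{equation}

\emph{Compensating estimate.} As $K$ is constant and skew-symmetric,
\begin{equation}\label{e2}
\frac12\frac d{dt}\la KV,V_x\ra=\la KV_t,V_x\ra
\le-\la K(A^0_*)^{-1}A_*U,U\ra+C\|v_x\|\|U\|+C\sqrt\eps\,D.
\end{equation}

\emph{Symmetric estimate.} Since $E=O(m)$ and its first block row vanishes,
\begin{equation}\label{e3}
\frac12\frac d{dt}\la U,A^0U\ra=-\la U_x,BU_x+EU\ra-\frac12\la U,A'U\ra\simeq-\la v_x,bv_x\ra .
\end{equation}

Add \eqref{e1}, \eqref{e2} and $\Lambda_1$ times \eqref{e3}, and use Lemma \ref{skew}. For $\Lambda_1$ large and then $\eps$ small, we get $\frac d{dt}\cE\le-cD$, and $\cE$ is equivalent to $\|V\|^2+\|U\|^2$, hence to $\|W\|_{H^1}^2$. Finally $\|W_x\|^2+\|\cL W\|^2\le CD$ by \eqref{flux}.
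\end{proof}

The flux costs a derivative, so we shall work with a smoothed version of it.

\begin{lemma}\label{resolvent}
The map $1-L:\cD\to L^2$ is an isomorphism. The smoothed flux
\[
\Phi:=\cF(1-L)^{-1}:L^2\to H^1
\]
is bounded, $1-\cL$ is bijective, and
\begin{gather}
(1-L)^{-1}g=g+(\Phi g)_x\quad(g\in L^2),\qquad (1-\cL)^{-1}f=f+\Phi f_x\quad(f\in H^1),\label{identities}\\
\Phi\bar G'=0,\qquad \Phi\cD\subset\operatorname{dom}\cL,\qquad\Phi L=\cL\Phi\ \text{ on }\cD.\label{intertwine}
\end{gather}
\end{lemma}

\begin{proof}
As a map from $H^1\times H^2$ to $L^2$, the operator $U\mapsto(1-L)A^0U$ is within $O(\eps)$ of $A^0_*+A_*\partial_x-B_*\partial_x^2$. It suffices to invert the latter. Suppose $(A^0_*+i\xi A_*+\xi^2B_*)\hat U=\hat g$. The real part of the product with $\hat U$ gives $|\hat U|+|\xi\hat v|\le C|\hat g|$. The first block row then gives $|\xi\hat u|\le C|\hat g|$, since $A_{*11}$ is invertible, and the second gives $\xi^2|\hat v|\le C|\hat g|$. This proves the first assertion.

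The first identity in \eqref{identities} is $(1-L)^{-1}=1+L(1-L)^{-1}$. It shows that $h=f+\Phi f_x$ has $h_x=(1-L)^{-1}f_x\in\cD$, so that $\cL h=\Phi f_x=h-f$. Thus $1-\cL$ is onto, and it is injective by \eqref{dissipation}.

For $g\in\cD$ we have $(\Phi g)_x=(1-L)^{-1}Lg\in\cD$, and applying $\cF$ gives $\cL\Phi g=\Phi Lg$. Lastly, $\cF\bar G'=0$ implies $(1-L)^{-1}\bar G'=\bar G'$, and so $\Phi\bar G'=0$.
\end{proof}

\section{Linearized stability}\label{sec:linear}

We first recover a perturbation from its smoothed flux. Let $Q(x)$ be a smooth matrix function equal to $A_\pm^{-1}$ for $\pm x\ge1$.

\begin{lemma}\label{recover}
For $g\in L^2$,
\begin{equation}\label{recovery}
\|\Pi g+A^0Q\,\Phi g\|\le C\|\Phi g\|_X .
\end{equation}
In particular, $\|\Pi g\|\le C\|\Phi g\|_{H^1}$.
\end{lemma}

\begin{proof}
Let $z=\Phi g$. By \eqref{identities}, $g+z_x\in\cD$ and $\cF(g+z_x)=z$. Therefore
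\[
\cF(g+z_x+A^0Qz)=BQz_x+(I-AQ+EQ+BQ')z .
\]
The matrix in parentheses decays exponentially, so the right side has $L^2$ norm at most $C\|z\|_X$. Apply \eqref{coercive}, and note that $\|\Pi z_x\|+|\la\ell,A^0Qz\ra|\le C\|z\|_X$.
\end{proof}

By the Lumer--Phillips theorem [Pa, \S1.4], a dissipative operator $\cL$ on a Hilbert space, with $1-\cL$ onto, is densely defined and generates a strongly continuous contraction semigroup. Proposition \ref{energy} and Lemma \ref{resolvent} verify these hypotheses on $H^1$ with the norm $\cE^{1/2}$.

\begin{proposition}\label{decay}
For $f\in H^1$, $g\in L^1\cap L^2$ and $t\ge0$,
\begin{align}
\|e^{t\cL}\Phi f_x\|_{H^1}+(1+t)^{1/4}\|e^{t\cL}\Phi f_x\|_X&\le C(1+t)^{-1/2}\|f\|_{H^1},\label{decayf}\\
\|e^{t\cL}\Phi g\|_{H^1}+(1+t)^{1/4}\|e^{t\cL}\Phi g\|_X&\le C(1+t)^{-1/4}\|g\|_{L^1\cap L^2}.\label{decayg}
\end{align}
\end{proposition}

\begin{proof}
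Integrating \eqref{dissipation} gives, for $W\in\operatorname{dom}\cL$,
\begin{equation}\label{integrated}
\int_0^\infty\big(\|\partial_xe^{t\cL}W\|^2+\|\cL e^{t\cL}W\|^2\big)\,dt\le C\|W\|_{H^1}^2 .
\end{equation}
By density, the bound on the first term holds for all $W\in H^1$.

\emph{The $H^1$ bound in \eqref{decayf}.} Let $h=(1-\cL)^{-1}f$ and
\[
z(t)=e^{t\cL}\Phi f_x=\cL e^{t\cL}h.
\]
We bound $\int\|z\|^2dt$ by the second term of \eqref{integrated} with $W=h$, and $\int\|z_x\|^2dt$ by the first term with $W=\Phi f_x$. Since $\cE(z(t))$ is nonincreasing,
\[
(1+t)\,\cE(z(t))\le\cE(z(0))+\int_0^\infty\cE(z(\tau))\,d\tau\le C\|f\|_{H^1}^2 .
\]

\emph{The $H^1$ bound in \eqref{decayg}.} Put $R=(1+t)^{1/2}$. Write $g=g_1+f_x$, where $\hat g_1$ is the restriction of $\hat g$ to $|\xi|\le1/R$. As $|\hat g|\le C\|g\|_{L^1}$,
\[
\|g_1\|\le CR^{-1/2}\|g\|_{L^1},\qquad \|f\|_{H^1}\le CR^{1/2}\|g\|_{L^1\cap L^2}.
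\]
Use boundedness of the semigroup for $\Phi g_1$, and the previous step for $\Phi f_x$.

\emph{The $X$ bounds.} Let $z=e^{t\cL}W$ with $W\in H^1$. The operator $\Phi\partial_x=(1-\cL)^{-1}-1$ commutes with the semigroup. Hence Lemma \ref{recover} and the first step give
\[
\|\Pi z_x\|\le C\|\Phi z_x\|_{H^1}=C\|e^{t\cL}\Phi W_x\|_{H^1}\le C(1+t)^{-1/2}\|W\|_{H^1}.
\]
By \eqref{sobolev} with $R=(1+t)^{1/2}$,
\[
\|e^{t\cL}W\|_X\le C(1+t)^{-1/4}\|W\|_{H^1}.
\]
Now write $e^{t\cL}=e^{t\cL/2}e^{t\cL/2}$ and combine this with the two $H^1$ bounds.
\end{proof}

\section{Nonlinear stability}\label{sec:nonlinear}

We use the standard short-time theory [Kaw, Chapter II], [Se] in the following form.

\smallskip
\noindent\emph{For $\tilde U_0-\bar U$ in a sufficiently small ball of $H^2$, system \eqref{system} has a unique solution on an interval $[0,T_0]$, with $T_0$ independent of the data, in the class}
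\[
\tilde U-\bar U\in C([0,T_0];H^2)\cap C^1([0,T_0];L^2),\qquad\tilde v-\bar v\in L^2(0,T_0;H^3).
\]
This is usually stated for smooth coefficients and a constant background, but the same iteration applies here. In the variables $(G^I(\tilde U),\tilde v)$ the system has the normal form of [KS], with $C^2$ coefficients. The $H^2$ theory differentiates these only twice, and $\bar U'\in H^2$ contributes a bounded source.

Given a $C^1$ function $\delta$, from now on $\tilde U$ stands for $\tilde U(x+\delta(t),t)$. We put
\[
U=(u,v)=\tilde U-\bar U,\qquad w=G(\tilde U)-\bar G=A^0U+q .
\]
Then
\begin{equation}\label{pert}
w_t=\big(\cF(A^0U)+N+\dot\delta w\big)_x+\dot\delta\,\bar G',
\end{equation}
where
\[
N=(B(\tilde U)-B)U_x+\big(B(\tilde U)-B-dB(\bar U)U\big)\bar U'-\big(F(\tilde U)-F(\bar U)-AU\big).
\]

\subsection{Energy estimates}\label{sec:damping}

The second derivative is controlled by the $X$ norm.

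\begin{proposition}\label{damping}
There is $\theta>0$ such that, as long as $\|U\|_{H^2}\le\eps$,
\[
\|U_{xx}(t)\|^2\le Ce^{-\theta t}\|U(0)\|_{H^2}^2+C\|U(t)\|_X^2+C\int_0^te^{-\theta(t-\tau)}\big(\|U\|_X^2+\dot\delta^2\big)\,d\tau .
\]
\end{proposition}

\begin{proof}
To stay within (H0), we use the variables $\tilde Y=(F^I(\tilde U),\tilde v)$, whose first block is constant along the profile. By (H3) this is a $C^3$ change of variables. Let $Y=\tilde Y-\bar Y$. Each of $U,Y$ is the other multiplied by a $C^2$ matrix function of $(\bar U,\tilde U)$. Hence the two have comparable norms $\|\cdot\|_X$, $\|\cdot\|_X+\|\partial_x^2\cdot\|$ and $\|\cdot\|_{H^2}$, and it is enough to prove the estimate for $Y$.

Let $J=\partial\tilde U/\partial\tilde Y$. Direct computation, with $A$, $S$ and $B$ evaluated at $\tilde U$, gives
\[
J=\begin{pmatrix}A_{11}^{-1}&-A_{11}^{-1}A_{12}\\0&I\end{pmatrix},\qquad
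\mathsf A:=J^TAJ=\begin{pmatrix}A_{11}^{-1}&0\\0&S\end{pmatrix},\qquad J^TB=BJ=B .
\]
Put $\mathsf A^0=J^TdG(\tilde U)J$. Multiply the shifted form of \eqref{system} by $J^T$, and use the profile equation $\bar S\bar v'=(\bar b\bar v')'$. This gives
\begin{equation}\label{Yeq}
Y_t=\dot\delta\,\tilde Y_x-(\mathsf A^0)^{-1}\mathsf AY_x+(\mathsf A^0)^{-1}\binom0h,
\end{equation}
with
\[
h=(\tilde bv_x)_x+\big((\tilde b-\bar b)\bar v'\big)_x-(\tilde S-\bar S)\bar v' .
\]
Here tildes and bars denote evaluation at $\tilde U$ and at $\bar U$.

Set
\[
d=\|Y_{xx}\|+\|v_{xxx}\|+\|Y\|_X+|\dot\delta|,
\]
and let $\mathcal R$ denote any function with $\|\mathcal R\|\le C\eps d$. By Lemma \ref{prof}(i), $\|\tilde Y_x\|_{H^1}\le C\eps$. So the derivative of any $C^2$ function of $\tilde Y$ is $O(\eps)$ in $H^1$, and hence in $L^\infty$. The product rule, with $b\in C^3$ and $S\in C^2$, now gives
\[
h_x=\tilde bv_{xxx}+\mathcal R,\qquad\|h\|_{H^1}+\|Y_x\|_{L^\infty}+\|Y_t\|_{L^\infty}\le Cd .
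\]
Differentiating \eqref{Yeq} once and twice, we find
\begin{gather*}
Y_{xt}=-(\mathsf A^0_*)^{-1}\mathsf A_*Y_{xx}+O(|v_{xxx}|)+\mathcal R,\\
\mathsf A^0Y_{xxt}+(\mathsf A-\dot\delta\mathsf A^0)Y_{xxx}=\binom0{h_{xx}}+\mathcal R .
\end{gather*}
Here $\mathsf A_*=J_*^TA_*J_*$ and $\mathsf A_*^0=J_*^TA_*^0J_*$, with $J_*$ formed from $A_*$.

Pair the second equation with $Y_{xx}$. Since $\|Y_{xx}\|\le C\eps$ and $\|\mathsf A^0_t\|_{L^\infty}\le Cd$, we get
\[
\frac12\frac d{dt}\la Y_{xx},\mathsf A^0Y_{xx}\ra=-\la v_{xxx},h_x\ra+O(\eps d^2)\le-c\|v_{xxx}\|^2+C\eps d^2 .
\]
Next let $\mathsf K=J_*^TKJ_*$. The first equation, Lemma \ref{skew} and the inequality $\|v_{xx}\|^2\le\|v_x\|\|v_{xxx}\|$ give
\[
\frac12\frac d{dt}\la\mathsf KY_x,Y_{xx}\ra=\la\mathsf KY_{xt},Y_{xx}\ra\le-c\|Y_{xx}\|^2+C\big(\|v_{xxx}\|^2+\|Y\|_X^2\big)+C\eps d^2 .
\]
At our regularity, these computations are justified by mollifying \eqref{Yeq} in $x$ and using Friedrichs' commutator lemma.

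Let $\mathcal H=\Lambda_2\la Y_{xx},\mathsf A^0Y_{xx}\ra+\la\mathsf KY_x,Y_{xx}\ra$. For $\Lambda_2$ large and then $\eps$ small,
\[
\|Y_{xx}\|^2-C\|Y\|_X^2\le\mathcal H\le C\big(\|Y_{xx}\|^2+\|Y\|_X^2\big),\qquad
\mathcal H'+\theta\mathcal H\le C\big(\|Y\|_X^2+\dot\delta^2\big).
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{Nonlinear iteration}

We determine the shift by the phase condition
\begin{equation}\label{phase}
\la\ell,w(t)\ra=0 .
\end{equation}
The derivative of the left side with respect to $\delta$ is $1-\la\ell',w\ra$. So the implicit function theorem gives $\delta(0)=O(\zeta_0)$, and continues $\delta$ as a $C^1$ function while $U$ stays small. Since $\bar U'\in L^1\cap H^2$, we have $\|U(0)\|_{L^1\cap H^2}\le C\zeta_0$. Pairing \eqref{pert} with $\ell$ gives
\[
\dot\delta\,(1-\la\ell',w\ra)=\la\ell',\cF(A^0U)+N\ra,
\]
and therefore
\begin{equation}\label{deltadot}
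|\dot\delta|\le C\|U\|_X .
\end{equation}

To write \eqref{pert} in terms of a single unknown without further differentiating $G$, we smooth the quadratic term $q$. Using \eqref{identities}, set
\[
g:=w+(\Phi q)_x=A^0U+(1-L)^{-1}q,\qquad z:=\Phi g .
\]
Then $g$ is continuous in time with values in $\cD$, and $C^1$ with values in $L^2$. Since $\cF g=\cF(A^0U)+\Phi q$, equation \eqref{pert} becomes
\[
g_t=Lg+f_x+\dot\delta\,\bar G',\qquad f:=N+\dot\delta w+\Phi(q_t-q).
\]
Apply $\Phi$. By \eqref{intertwine} the term $\dot\delta\bar G'$ disappears and $z_t=\cL z+\Phi f_x$. Hence
\begin{equation}\label{duhamel}
z(t)=e^{t\cL}\Phi w(0)+e^{t\cL}\Phi(\Phi q(0))_x+\int_0^te^{(t-\tau)\cL}\Phi f_x(\tau)\,d\tau .
\end{equation}
By \eqref{phase}, $\|\Pi g-A^0U\|\le C\|q\|$. Thus \eqref{recovery} gives
\begin{equation}\label{Ufromz}
\|U+Qz\|\le C\big(\|z\|_X+\|q\|\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, bounds \eqref{main1}--\eqref{main3}]
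Consider the continuous function
\[
\zeta(t)=\sup_{0\le\tau\le t}\Big[(1+\tau)^{1/4}\|U(\tau)\|+(1+\tau)^{1/2}\big(\|U(\tau)\|_X+\|U_{xx}(\tau)\|\big)\Big].
\]

\emph{Claim.} While $\zeta(t)$ stays below a fixed small constant, $\zeta(t)\le C(\zeta_0+\zeta(t)^2)$.

\emph{Proof of Claim.} Write $\zeta=\zeta(t)$ and let $\tau\le t$. We have $q=O(|U|^2)$ and $q_t=(dG(\tilde U)-A^0)U_t$. Also $\|U_t\|\le C\|U\|_{H^2}$ by \eqref{pert} and \eqref{deltadot}. By (H0), the two second-order Taylor remainders in $N$ are quadratic forms in $U$ with $C^1$ coefficients. Therefore, at time $\tau$,
\begin{equation}\label{quadratic}
\|q\|+\|N\|_{H^1}+\|\dot\delta w\|_{H^1}+\|f\|_{H^1}\le C\big(\|U\|_X+\|U_{xx}\|\big)\|U\|_{H^2}\le C\zeta^2(1+\tau)^{-3/4}.
\end{equation}
Insert this in \eqref{duhamel}, and use Proposition \ref{decay} together with
\[
\int_0^\tau(1+\tau-\sigma)^{-\alpha}(1+\sigma)^{-3/4}\,d\sigma\le C(1+\tau)^{1/4-\alpha},\qquad\alpha=\tfrac12,\ \tfrac34 .
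\]
The result is
\[
(1+\tau)^{1/4}\|z\|_{H^1}+(1+\tau)^{1/2}\|z\|_X\le C(\zeta_0+\zeta^2).
\]
By \eqref{Ufromz}, it follows that
\[
(1+\tau)^{1/4}\|U\|+(1+\tau)^{1/2}\big(\|Qz\|_X+\|U+Qz\|\big)\le C(\zeta_0+\zeta^2).
\]

Let $\rho_\lambda$ be an even mollifier of width $\lambda\le1$. Convolution with $\rho_\lambda$ is bounded from $X$ to $X$ and from $L^2$ to $X$. Moreover $\|U-\rho_\lambda*U\|_{H^1}\le C\lambda\|U_{xx}\|$ by the Fourier transform. Writing $U=-Qz+(U+Qz)$, we conclude that
\[
(1+\tau)^{1/2}\|U\|_X\le C_\lambda(\zeta_0+\zeta^2)+C\lambda\zeta .
\]
By Proposition \ref{damping} and \eqref{deltadot}, $(1+\tau)^{1/2}\|U_{xx}\|$ obeys a bound of the same form. Thus
\[
\zeta\le C_\lambda(\zeta_0+\zeta^2)+C\lambda\zeta,
\]
with $C$ independent of $\lambda$. Choosing $\lambda$ small proves the Claim.

Since $\zeta(0)\le C\zeta_0$, the Claim and continuity give $\zeta(t)\le C\zeta_0$ for small $\zeta_0$. In particular $\|U\|_{H^2}$ stays small, so the solution and the shift continue for all time. Interpolation between $L^2$ and $L^\infty$ gives \eqref{main1}. The embedding $H^1\subset L^p$, applied to $U_x$, gives \eqref{main2}. Finally, \eqref{deltadot} gives \eqref{main3}.
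\end{proof}

\subsection{Shock location}\label{sec:location}

It remains to bound $\delta$. We test \eqref{pert} against a function transported along the incoming characteristics.

\begin{proof}[Proof of Theorem \ref{main}, bound \eqref{main4}]
By (A1) we may write
\[
\mathbf A_\pm:=A_\pm(A^0_\pm)^{-1}=\sum_j\alpha_j^\pm P_j^\pm,
\]
with real, nonzero eigenvalues $\alpha_j^\pm$ and eigenprojections $P_j^\pm$. Call a mode outgoing if $\pm\alpha_j^\pm>0$. By the Lax inequality, the outgoing modes are the families below $k$ at $-\infty$ and those above $k$ at $+\infty$.

The two outgoing subspaces are therefore $O(\eps)$-close to the negative and positive spectral subspaces of $A_*(A^0_*)^{-1}$. By \eqref{jump}, the direction of $\bar G_+-\bar G_-$ is $O(\eps)$-close to the kernel of this matrix. So the three form a direct sum, and there is a row vector $\pi$ that vanishes on all outgoing modes and satisfies $\pi(\bar G_+-\bar G_-)=1$.

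Fix $T>0$ and put $R=(1+T)^{1/2}$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0\le t\le T$ define
\[
\phi(x,t)=\sum_j\pi P_j^\pm\,\chi\Big(\frac{|x|-|\alpha_j^\pm|(T-t)}R\Big),\qquad\pm x\ge0 .
\]
This function has compact support and equals $\pi$ for $|x|\le R$. Only incoming modes contribute to it, so $\phi_t+\phi_x\mathbf A_\pm=0$ for $\pm x\ge0$. Moreover
\[
|\phi|\le C,\qquad\|\phi_x\|\le CR^{-1/2},\qquad\|\phi_{xx}\|\le CR^{-3/2},\qquad\|\phi(T)\|\le CR^{1/2},
\]
and $\int\phi\,\bar G'=1+O(e^{-\eta R})$ by Lemma \ref{prof}(iv).

For $\pm x\ge R$, the flux in \eqref{pert} equals $(BU)_x-\mathbf A_\pm w+\varrho$, where
\[
\varrho=(E-B'-A+\mathbf A_\pm A^0)U+\mathbf A_\pm q+N+\dot\delta w .
\]
By Lemma \ref{prof}(iv) and \eqref{quadratic},
\[
\|\varrho\|_{L^2(|x|\ge R)}\le C\zeta_0\big(e^{-\eta R}+(1+t)^{-3/4}\big).
\]
Testing \eqref{pert} against $\phi$, the transport terms cancel and we obtain
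\[
\frac d{dt}\int\phi\,w=\dot\delta\,\big(1+O(e^{-\eta R})\big)+\int\phi_{xx}BU-\int\phi_x\varrho .
\]
Integrate over $[0,T]$ and use the decay already proved:
\begin{align*}
|\delta(T)-\delta(0)|\le{}&C\|w(0)\|_{L^1}+CR^{1/2}\|w(T)\|\\
&+C\zeta_0\int_0^T\Big(e^{-\eta R}+R^{-3/2}(1+t)^{-1/4}+R^{-1/2}(1+t)^{-3/4}\Big)dt .
\end{align*}
Since $R^2=1+T$ and $\|w(T)\|\le C\zeta_0R^{-1/2}$, each term is at most $C\zeta_0$, uniformly in $T$. As $\delta(0)=O(\zeta_0)$, this proves \eqref{main4} and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
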